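# Symplectic 4-manifolds with $K=0$ and a free circle action: a short proof from residual finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Vidussi proved that if a closed symplectic 4-manifold with trivial canonical class has a free circle action, then its orbit space is a torus bundle. The existing proofs use the Lubotzky alternative or the work of Agol and Wise, together with a case analysis over the geometric decomposition of the orbit space. We replace all of this by a five-line lemma on residually finite groups. The 4-manifold is shown to be a torus bundle over a torus in every case.

## 1. Introduction

Manifolds are smooth, closed, connected and oriented, except for infinite cyclic covers and disconnected fibres. Cohomology is integral unless stated otherwise. Circle actions are smooth and need not preserve the symplectic form.

**Theorem.** *Let $(M,\omega)$ be a symplectic 4-manifold whose canonical class $K$ is zero or, more generally, torsion. Suppose that $M$ has a free circle action with orbit space $N$. Then $N$ is a torus bundle over the circle, and $M$ is a torus bundle over a torus.*

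### Previous proofs

The theorem is due to Friedl and Vidussi [FV11], whose statement about $M$ leaves out the case where $b_1(N)=1$ and the Euler class is torsion. The product case was proved earlier in [FV08], and Bowden [Bo] treated orbit spaces with vanishing Thurston norm. I know of three routes to the general result.

1. **The original proof** [FV11] uses the theorems of Taubes, Baldridge and Meng–Taubes, together with Turaev's vanishing theorems, to bound the rational and mod $p$ Betti numbers of finite covers of $N$. It proves irreducibility using residual finiteness [Mc, Bo], and then passes to the JSJ decomposition. The toroidal case uses theorems of Kojima and Luecke. The hyperbolic case uses the Lubotzky alternative and the Evans–Moser classification.

2. **Baykur's proof** [By] is the shortest of the three. It combines the Bauer–Li bound $b_1\le4$ [Bau, Li] with the irreducibility argument, the theorems of Kojima and Luecke, and Agol's theorem on virtual Betti numbers [Ag].

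3. **The general fibering theorem** of [FV13a] shows that the base of every symplectic circle bundle over a 3-manifold is fibered. It uses the JSJ decomposition and the separability theorems of Wise and Wilton–Zalesskii.

### What is new

Each of these proofs must produce a finite cover with large homology when $N$ is not of the expected form. The proof below never does this. It reads off from Seiberg–Witten theory that certain subgroups of $\pi_1N$ have abelianization *exactly* $\mathbb Z^2$. Lemma 1 then shows directly that these subgroups are abelian.

The proof therefore needs no Lubotzky alternative, no Agol–Wise theory, no Bauer–Li bound, no Kojima–Luecke theorem, and no case analysis by geometry. It also needs no preliminary irreducibility argument. The results it quotes, listed in Section 2, already underlie the original proof. Geometrization enters only through residual finiteness and the Poincaré conjecture, which the earlier proofs need just to obtain irreducibility.

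The new step is the use of Lemma 1. Lemma 2 is a special case of a computation of Friedl and Vidussi [FV08, FV13a] that goes back to Kronheimer [Kr], and Lemma 3 is standard Alexander module algebra. Both are proved below. The extension to torsion $K$ is noted in [FV11, By]. The removal of the exceptional case is elementary, and I claim no priority for it; compare the discussion of solvmanifolds in [FV13b].

## 2. Notation and quoted results

Let $p\colon M\to N$ be a principal circle bundle over a 3-manifold, with Euler class $e$. Its Gysin sequence is
$$
H^0(N)\xrightarrow{\cup e}H^2(N)\xrightarrow{p^*}H^2(M)\xrightarrow{p_*}H^1(N)\xrightarrow{\cup e}H^3(N).
$$
A dot denotes a cup product evaluated on the fundamental class. We orient $N$ so that $p^*\xi\cdot x=\xi\cdot p_*x$ for $\xi\in H^2(N)$ and $x\in H^2(M)$.

Put $\Lambda=\mathbb Z[t^{\pm1}]$. A primitive class $\phi\in H^1(N)$ is an epimorphism $\pi_1N\to\mathbb Z$. The first homology of the corresponding infinite cyclic cover is the $\Lambda$-module $(\ker\phi)^{\mathrm{ab}}$. Its order is the Alexander polynomial $\Delta_{N,\phi}$, defined up to multiplication by $\pm t^k$. We write $\doteq$ for equality up to such a factor.

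We use three standard results from gauge theory.

**(A) Taubes** [T1, T2]. Let $(M,\omega)$ be a symplectic 4-manifold and $\mathfrak s_\omega$ its canonical spin$^c$ structure, so that $c_1(\mathfrak s_\omega)=-K$. Then $SW_M(\mathfrak s_\omega)=\pm1$. If $0\ne E\in H^2(M)$ and $SW_M(\mathfrak s_\omega+E)\neq0$, then $E\cdot[\omega]>0$. When $b^+(M)=1$, the invariants are taken in Taubes' chamber.

**(B) Dimensional reduction** (Baldridge [Ba, Theorems B and C, Corollaries 25 and 27]). Suppose that $b^+(M)\geq1$ and that $e$ is zero or has infinite order. For compatible homology orientations and every spin$^c$ structure $\mathfrak t$ on $N$,
$$
SW_M(p^*\mathfrak t)=\sum_{\xi\in\mathbb Ze}SW_N(\mathfrak t+\xi).
$$
If $b^+(M)=1$ and $e\ne0$, then $b_1(N)=2$ and the formula holds in both chambers of $M$. If $b^+(M)=1$ and $e=0$, then $b_1(N)=1$; the two chambers of $M$ correspond to those of $N$, and the formula holds in corresponding chambers.

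**(C) Meng–Taubes** [MT]. Let $\phi\in H^1(N)$ be primitive, and let $\mathfrak t_0$ be a spin$^c$ structure on $N$ with $c_1(\mathfrak t_0)=0$. Put
$$
S(t)=\sum_{\xi\in H^2(N)}SW_N(\mathfrak t_0+\xi)\,t^{\xi\cdot\phi}.
$$
Then $(t^{-1}-2+t)S(t)$ is a Laurent polynomial that represents $\Delta_{N,\phi}$ and is invariant under $t\mapsto t^{-1}$. If $b_1(N)=1$, then $S$ is a formal Laurent series in $t$ or in $t^{-1}$, according to the chamber, and the statement holds in both chambers.

Statement (C) is the identity "SW = Milnor torsion" specialized by $\phi$. The specialized torsion is $\Delta_{N,\phi}/(t-1)^2$ up to units of $\Lambda$; see [Tu, Theorem 4.7].

We also use two standard results on 3-manifolds.

**(D) Hempel, Thurston, Perelman** (see [He, AFW]). The fundamental group of a closed 3-manifold is residually finite. If it is trivial, the manifold is $S^3$.

**(E) Stallings** [St]. Let $N$ be irreducible, and let $\phi\colon\pi_1N\to\mathbb Z$ be an epimorphism whose kernel is infinite and finitely generated. Then $N$ fibers over $S^1$, and the fibre is a connected surface with fundamental group $\ker\phi$.

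## 3. Three lemmas

**Lemma 1.** *Let $\pi$ be a residually finite group, $G\le\pi$ a subgroup, and $n\geq0$ an integer. Suppose that $(G\cap P)^{\mathrm{ab}}\cong\mathbb Z^n$ for every finite-index subgroup $P\le\pi$. Then $G\cong\mathbb Z^n$.*

*Proof.* Let $g\in[G,G]$, and let $Q$ be a finite-index normal subgroup of $\pi$. The group $H=G\cap\langle g\rangle Q$ contains $g$ and has finite index in $G$. So $H^{\mathrm{ab}}\to G^{\mathrm{ab}}$ is a homomorphism $\mathbb Z^n\to\mathbb Z^n$ with finite cokernel, and is therefore injective. Hence $g\in[H,H]$. But $H$ has cyclic image in $\pi/Q$, so $[H,H]\subset Q$. Thus $g$ lies in every such $Q$, and $g=1$. It follows that $G=G^{\mathrm{ab}}\cong\mathbb Z^n$. ∎

Note that $G$ is not assumed to be finitely generated.

**Lemma 2.** *Let $p\colon M\to N$ be a principal circle bundle whose Euler class is zero or has infinite order. Let $\omega$ be a symplectic form on $M$ with torsion canonical class, such that $\phi=p_*[\omega]$ is a primitive integral class. Then $\Delta_{N,\phi}\doteq t^{-1}+c+t$ for some $c\in\mathbb Z$.*

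*Proof.* Since $N$ is spin, it has a spin$^c$ structure $\mathfrak t_0$ with $c_1(\mathfrak t_0)=0$. Write $\mathfrak s_\omega=p^*\mathfrak t_0+E_0$. Then $2E_0=-K$, so $E_0$ is torsion and $E_0\cdot[\omega]=0$. As $H^1(N)$ is torsion-free, $p_*E_0=0$, and so $E_0\in p^*H^2(N)$.

We have $\ker p^*=\mathbb Ze$ and $\xi\cdot\phi=p^*\xi\cdot[\omega]$. Grouping the terms of $S(t)$ by the value of $p^*\xi$ and applying (B) gives
$$
S(t)=\sum_{E\in p^*H^2(N)}SW_M(p^*\mathfrak t_0+E)\,t^{E\cdot[\omega]}.
$$
Where chambers occur, we use Taubes' chamber on $M$ and the corresponding chamber on $N$.

By (A), the term $E=E_0$ contributes $\pm1$, and every other nonzero term has exponent $E\cdot[\omega]=(E-E_0)\cdot[\omega]>0$. So the lowest term of $(t^{-1}-2+t)S(t)$ is $\pm t^{-1}$. By (C), this product is a symmetric Laurent polynomial representing $\Delta_{N,\phi}$. It must therefore equal $\pm(t^{-1}+c+t)$. ∎

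**Lemma 3.** *Let $N$ be a 3-manifold and $\phi\in H^1(N)$ a primitive class with $\Delta_{N,\phi}\doteq t^{-1}+c+t$. Then $(\ker\phi)^{\mathrm{ab}}\cong\mathbb Z^2$.*

*Proof.* We first recall why the $\Lambda$-module $V=(\ker\phi)^{\mathrm{ab}}$ has a square presentation matrix. A Heegaard splitting of genus $r$ gives a chain complex
$$
\Lambda\xrightarrow{\partial_3}\Lambda^r\xrightarrow{\partial_2}\Lambda^r\xrightarrow{\partial_1}\Lambda
$$
for the infinite cyclic cover. Up to units, $\partial_1$ has entries $t^{a_i}-1$ and $\partial_3$ has entries $t^{b_i}-1$, where the $a_i$ and $b_i$ are the values of $\phi$ on the free generators of the two handlebody groups. Both groups surject onto $\pi_1N$, so $\gcd(a_i)=\gcd(b_i)=1$.

Using the identity $(t^a-1)-t^{a-b}(t^b-1)=t^{a-b}-1$ and Euclid's algorithm, change bases in the two copies of $\Lambda^r$ so that
$$
\partial_1=(t-1,0,\dots,0),\qquad \partial_3=(t-1,0,\dots,0)^{T}.
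$$
Since $\partial_1\partial_2=0$ and $\partial_2\partial_3=0$, the first row and the first column of $\partial_2$ vanish. The remaining square block $A$ presents $V$.

It follows that $\det A\doteq t^{-1}+c+t$, and this element annihilates $V$. So $V$ is a finitely generated module over $\Lambda/(t^2+ct+1)$, and hence a finitely generated abelian group.

For each prime $\ell$, the reduction of $A$ presents $V/\ell V$ over the principal ideal domain $\mathbb F_\ell[t^{\pm1}]$. Its determinant is $t^2+ct+1$ up to a unit, so $\dim_{\mathbb F_\ell}V/\ell V=2$. A finitely generated abelian group with this property for every $\ell$ is $\mathbb Z^2$. ∎

## 4. Proof of the Theorem

Let $p\colon M\to N$ be the quotient map and $e$ its Euler class. A small perturbation of $\omega$ makes $[\omega]$ rational and does not change $K$. We have $p_*[\omega]\ne0$, since otherwise $[\omega]$ would be pulled back from $N$ and would have square zero. Rescale $\omega$ so that $\phi=p_*[\omega]$ is a primitive integral class. By the Gysin sequence, $e\cdot\phi=0$.

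**Step 1: $\ker\phi$ contains $\mathbb Z^2$ with finite index.**

If $e$ has infinite order, put $\pi=\pi_1N$. If $e$ has finite order $m$, it is the Bockstein of a class $\chi\in H^1(N;\mathbb Z/m)=\operatorname{Hom}(\pi_1N,\mathbb Z/m)$, and we put $\pi=\ker\chi$. (Killing a torsion Euler class in a finite cover is also done in [Bo, FV11].)

Let $P\le\pi$ have finite index, let $N'\to N$ be the corresponding cover, and let $M'\to N'$ be the pulled-back circle bundle. Its Euler class has infinite order in the first case, by transfer, and is zero in the second.

The finite cover $M'\to M$ pulls $\omega$ back to a symplectic form $\omega'$ with torsion canonical class. The fibre integral of $[\omega']$ is $\phi|_P$, which equals $d\phi'$ for a primitive class $\phi'$ and an integer $d\geq1$. Lemmas 2 and 3, applied to $(M',\omega'/d)$, give
$$
(\ker\phi\cap P)^{\mathrm{ab}}=(\ker\phi')^{\mathrm{ab}}\cong\mathbb Z^2.
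$$
The group $\pi$ is residually finite by (D). Lemma 1 now gives $\ker\phi\cap\pi\cong\mathbb Z^2$.

**Step 2: $N$ is a torus bundle.**

By Step 1, $\pi_1N$ is virtually solvable and contains $\mathbb Z^2$. A nontrivial free product is either infinite dihedral or contains a nonabelian free group. So $\pi_1N$ is neither a nontrivial free product nor $\mathbb Z$, and $N$ is irreducible by (D).

By (E), there is a fibration $f\colon N\to S^1$ whose fibre has fundamental group $\ker\phi$. The fibre is a closed orientable surface whose group is virtually $\mathbb Z^2$, so it is a torus.

**Step 3: $M$ is a torus bundle over a torus.**

Suppose first that $e$ has infinite order. Since $e\cdot\phi=0$ and $\phi\neq0$, Poincaré duality gives $b_1(N)\geq2$. Write $N$ as the mapping torus of $h\in SL_2(\mathbb Z)$. Then $h$ fixes a primitive class in $H^1(T^2)$. Equivalently, $\lambda\circ h=\lambda$ for a surjective Lie group homomorphism $\lambda\colon T^2\to S^1$ with connected kernel. The map $(x,s)\mapsto(\lambda(x),s)$ defines a circle bundle $N\to T^2$. The composite $M\to N\to T^2$ is a proper submersion, hence a fibre bundle. Its fibres are principal circle bundles over a circle, so they are tori.

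Suppose now that $e$ has finite order $m$. The quotient of $M$ by $\mathbb Z/m\subset S^1$ is a principal circle bundle over $N$ with Euler class $me=0$. So $M$ finitely covers $N\times S^1$. The composite
$$
M\longrightarrow N\times S^1\xrightarrow{f\times\mathrm{id}}T^2
$$
is a fibre bundle whose fibre finitely covers a torus, and is thus a disjoint union of tori. The space $T'$ of components of fibres is a connected finite cover of $T^2$, so it is a torus. The map $M\to T'$ is the required torus bundle. ∎
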